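\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D_L}
\newcommand{\dv}{\operatorname{div}}

\title[Chernoff's theorem on Riemannian manifolds]{On Chernoff's theorem for arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernoff showed that a function on $\R^n$ with a zero of infinite order vanishes identically if the $L^2$ norms of its iterated Laplacians satisfy Carleman's condition. We prove this on every connected manifold with a locally Lipschitz Riemannian metric, for every $L^p$ norm and even for local $L^1$ norms. The growth condition is optimal on every manifold, and Lipschitz regularity cannot be weakened to H\"older regularity. We also prove doubling and Remez inequalities governed by a Bang degree, and deduce Chernoff's theorem for sublaplacians on stratified groups of step two.
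\end{abstract}
\maketitle

\section{Introduction and the main results}

A class of smooth functions is called quasi-analytic when none of its nonzero members has a zero of infinite order. On an interval, Denjoy and Carleman determined which bounds on the derivatives force this property. Bang \cite{Ba} then estimated the number of zeros by an integer read off from these bounds, now called the Bang degree (see also \cite{NSV}). In several variables, Bochner and later Chernoff found that it is enough to control the powers of the Laplacian.

\begin{thm}[Chernoff \cite{C}]
Suppose that $f\in C^\infty(\R^n)$, that every $\Delta^mf$ lies in $L^2(\R^n)$, and that $\sum_{m\ge1}\|\Delta^mf\|_2^{-1/2m}=\infty$. If $f$ has a zero of infinite order, then $f=0$.
\end{thm}

We show that this theorem is local and needs neither symmetry nor analyticity. Let $X$ be a connected smooth $n$-manifold without boundary, with a locally Lipschitz Riemannian metric $g$. Completeness is not assumed. Let
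\[ L=\Delta_g+Y+c, \]
where $\Delta_g$ is the Laplace--Beltrami operator, $Y$ is a complex vector field and $c$ is a complex function, both measurable and locally bounded. For $\Omega\subset X$ open, $\D(\Omega)$ is the space of $f$ such that $L^mf\in W^{2,2}_{\rm loc}(\Omega)$ for all $m\ge0$. Such functions are continuous, and $\D(\Omega)=C^\infty(\Omega)$ if the coefficients are smooth. A point $x$ is a \emph{zero of infinite order} of $f$ if $\|f\|_{L^2(B(x,\rho))}=O(\rho^k)$ as $\rho\to0$, for every $k$. We put $1/0=\infty$.

\begin{thm}\label{main}
Let $f\in\D(X)$. Assume that every point of $X$ has a neighbourhood $V$ for which
\begin{equation}\label{DC}
\sum_{m=1}^\infty\ \sup_{k\ge m}\|L^kf\|_{L^1(V)}^{-\frac1{2k}}=\infty .
\end{equation}
If $f$ has a zero of infinite order, or if its zero set has Hausdorff dimension greater than $n-1$, then $f=0$.
\end{thm}

By H\"older's inequality, \eqref{DC} holds if $\sum_m\|L^mf\|_{L^p(X)}^{-1/2m}=\infty$ for some $1\le p\le\infty$. Together with a converse proved in Section 5, this gives a complete Denjoy--Carleman theorem.

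\begin{cor}\label{iff}
Let $1\le p\le\infty$ and let $(M_m)_{m\ge0}$ be any positive sequence. The class of $f\in\D(X)$ satisfying $\|L^mf\|_{L^p(X)}\le C_f^{m+1}M_m$ for all $m$ is quasi-analytic if and only if $\sum_{m\ge1}\sup_{k\ge m}M_k^{-1/2k}=\infty$.
\end{cor}

Most earlier extensions of Theorem 1.1 rest on Fourier analysis. Bhowmik, Pusti and Ray treated symmetric spaces of noncompact type, first for functions vanishing on an open set \cite{BPR1} and then for $K$-biinvariant functions \cite{BPR2}. Ganguly, Manna and Thangavelu \cite{GMT} proved the exact $L^2$ analogue on all rank one symmetric spaces. Their hypothesis, that all radial derivatives vanish at the origin, means that the origin is a zero of infinite order. Sarkar \cite{S} obtained the theorem for the noncompact type in any rank and for $1\le p\le2$. The range $p>2$ was left open in \cite{BPR2} even for $\R^n$.

The most general manifolds considered so far appear to be those of Bhowmik and Pradhan \cite{BP}. They prove uniqueness from sets of positive measure, with estimates, for positive elliptic operators of any order. They assume that the manifold is compact, that $(M_m)$ is regular and of moderate growth, and that the atlas and the coefficients belong to the corresponding quasi-analytic class. A theorem of iterates in the sense of \cite{KN} then places $f$ in that class. No such reduction is possible in Theorem \ref{main}, where $f$ need not even be smooth.

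\begin{rem}
Theorem \ref{main} covers all symmetric spaces, all harmonic manifolds, and the Hermite and special Hermite operators. Its regularity assumption is sharp in the H\"older scale. Mandache \cite{M}, improving on Miller, found an elliptic matrix $a$ on $\R^3$, H\"older continuous of every order less than one, for which $\dv(a\nabla f)=0$ has a nonzero solution vanishing on a half-space. This $f$ is harmonic for the metric $(\det a)a^{-1}$.
\end{rem}

Behind Theorem \ref{main} is a quantitative statement involving only finitely many iterates. The integer $D$ in it plays the part of the Bang degree.

\begin{thm}\label{quant}
Let $\Omega\subset X$ be open and connected and let $K\subset\Omega$ be compact. There are $C_0,C_1,\rho_0>0$, depending only on $g,L,\Omega,K$, with the following property. Let $f\in\D(\Omega)$ satisfy $\|f\|_{L^2(\Omega)}\le1$ and $\|f\|_{L^2(K)}\ge e^{-N}$, and let $D$ be an integer with
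\begin{equation}\label{bang}
\sum_{N<m\le D}\frac1{\beta_m}\ge C_0,\qquad\text{where }\ \beta_m=m+\|L^mf\|_{L^2(\Omega)}^{\frac1{2m}} .
\end{equation}
\begin{enumerate}
\item[(i)] For all $x\in K$ and $0<\rho\le\rho_0$,
\[ \|f\|_{L^2(B(x,\rho))}\ge\rho^D,\qquad \|f\|_{L^2(B(x,2\rho))}\le C_1^D\|f\|_{L^2(B(x,\rho))}. \]
\item[(ii)] If $L=\Delta_g$, then $|\{x\in K:|f(x)|\le\varepsilon\}|\le C_1\varepsilon^{1/(C_1D)}$ for $0<\varepsilon\le1$.
\end{enumerate}
\end{thm}

For a normalised sum of eigenfunctions of $-\Delta_g$ with eigenvalues at most $\lambda^2$ on a compact manifold, we may take $N=0$ and $D\approx1+\lambda$. Thus Theorem \ref{quant} extends the bounds of \cite{DF,JL,LM} to infinite sums. The spherical harmonics $(x_1+ix_2)^k$ show that the dependence on $D$ is of the right order. In \cite{BP}, the doubling property is a hypothesis of the second main theorem.

Ganguly and Thangavelu \cite{GT} proved Chernoff's theorem for the full Laplacian on the Heisenberg group and raised the problem for the sublaplacian, where partial results are in \cite{BGST}. The elliptic theorem leads to a solution.

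\begin{thm}\label{sub}
Let $\mathcal L$ be a sublaplacian on a stratified group $G$ of step two. Suppose that $f\in C^\infty(G)$, that every $\mathcal L^mf$ lies in $L^2(G)$, and that $\sum_m\|\mathcal L^mf\|_2^{-1/2m}=\infty$. If $f$ has a zero of infinite order, then $f=0$.
\end{thm}

We do not know whether this holds in higher step.

The proofs use the polynomial $\sum_{j<m}t^{2j}L^jf/(2j)!$. It almost solves the wave equation for real $t$ and an elliptic equation for imaginary $t$. This gives a three-ball inequality at the scale $m/\beta_m$, which we iterate along a curve while lowering $m$. Adding a variable is a familiar device for eigenfunctions \cite{L,JL}, and the iteration is modelled on the real-variable proofs of the Denjoy--Carleman theorem by Bang and Cohen \cite{Ba,Co}. The strong unique continuation theorems for waves of Lebeau \cite{Le} and Vessella \cite{V} are close in spirit to the qualitative statement, but we do not use them.

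Section 2 contains the local estimates. Theorems \ref{main} and \ref{quant}(i) are proved in Section 3, and Theorem \ref{quant}(ii) in Section 4. Section 5 gives the converse and Section 6 treats sublaplacians.

\section{Preliminaries on elliptic operators with Lipschitz coefficients}

We write $\|\cdot\|_E$ for the norm of $L^2(E)$. The balls of radius $r$ about the origin in $\R^n$ and $\R^{n+1}$ are $B_r$ and $\B_r$, and points of $\R^{n+1}$ are $z=(x,y)$. Constants $C$ may change from line to line but never depend on $m$.

\subsection{Interior estimates}
In a relatively compact chart $L=\dv(a\nabla)+b\cdot\nabla+c$, where $a$ is real and symmetric and, for some $\Lambda\ge1$,
\[ \Lambda^{-1}\le a\le\Lambda,\qquad \operatorname{Lip}(a)\le\Lambda,\qquad |b|,|c|\le\Lambda. \]
We then say that $L$ has \emph{type} $\Lambda$. If $s\le1$, the dilation $x\mapsto sx$ turns $s^2L$ into another operator of type $\Lambda$.

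Let $B'\Subset B$ be balls, $1<q<\infty$ and $u\in W^{2,2}_{\rm loc}(B)$. The interior estimate \cite[Chapter 9]{GTr} reads
\begin{equation}\label{int}
\|u\|_{W^{2,q}(B')}\le C\big(\|u\|_{L^q(B)}+\|Lu\|_{L^q(B)}\big).
\end{equation}
Complex lower order terms are absorbed by interpolation, as real ones are. If also $Lu,\dots,L^{n-1}u\in W^{2,2}_{\rm loc}(B)$, then $n$ applications of \eqref{int} and Sobolev's inequality give
\begin{equation}\label{sup}
\|u\|_{L^\infty(B')}\le C\sum_{j=0}^n\|L^ju\|_{L^q(B)}.
\end{equation}

\subsection{Harmonic extensions of finite order}

\begin{lem}\label{wave}
Let $L$ have type $\Lambda$ in $B_2$. Let $w(x,t)$ be a polynomial in $t$ of degree at most $2m$, with coefficients in $W^{2,2}_{\rm loc}(B_2)$ and $w(\cdot,0)=0$. Then, with $C=C(n,\Lambda)$,
\[ \sup_{t\in\C,\,|t|\le1}\|w_t(\cdot,t)\|_{B_1}\le C^m\Big(\|w_t(\cdot,0)\|_{B_2}+\sup_{0\le t\le1}\|(\partial_t^2-L)w(\cdot,t)\|_{B_2}\Big). \]
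\end{lem}

\begin{proof}
For $0\le t\le T=1/(2\sqrt\Lambda)$ put
\[ E(t)=\int_{|x|<3/2-\sqrt\Lambda\,t}\big(|w_t|^2+a\nabla w\cdot\nabla\bar w+|w|^2\big)\,dx . \]
Differentiate and integrate by parts. The boundary terms have a nonpositive sum, since $2|w_t||a\nabla w\cdot\nu|\le\sqrt\Lambda(|w_t|^2+a\nabla w\cdot\nabla\bar w)$ for unit vectors $\nu$. Hence
\begin{equation}\label{energy}
E'(t)\le CE(t)+\|(\partial_t^2-L)w(\cdot,t)\|_{B_2}^2 .
\end{equation}
Gronwall's lemma gives the required bound for $t\in[0,T]$. By the Bernstein--Walsh inequality, a polynomial $p$ of degree at most $2m$ satisfies $\max_{|t|\le1}|p|\le C^m\max_{[0,T]}|p|$. Apply this to the inner products of $w_t$ with unit vectors of $L^2(B_1)$.
\end{proof}

For $f\in\D$ and $m\ge1$ define
\[ U(x,y)=\sum_{j<m}\frac{(-1)^jy^{2j}}{(2j)!}L^jf(x),\qquad P=L+\partial_y^2 . \]
Then
\begin{equation}\label{PU}
U(x,0)=f(x),\qquad PU=\frac{(-1)^{m-1}y^{2m-2}}{(2m-2)!}L^mf .
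\end{equation}
The polynomial $w=\sum_{j<m}t^{2j+1}L^jf/(2j+1)!$ satisfies $w_t(x,iy)=U(x,y)$ and $(\partial_t^2-L)w=-t^{2m-1}L^mf/(2m-1)!$. So if $L$ has type $\Lambda$ in $B_{2s}$ and $s\le1$, Lemma \ref{wave} gives after a dilation
\begin{equation}\label{U}
\sup_{y\in\C,\,|y|\le s}\|U(\cdot,y)\|_{B_s}\le C^m\Big(\|f\|_{B_{2s}}+\frac{s^{2m}}{(2m)!}\|L^mf\|_{B_{2s}}\Big).
\end{equation}
The same lemma lets us pass from $L^1$ to $L^2$.

\begin{lem}\label{L1}
Let $L$ have type $\Lambda$ near $\overline{B_R}$, where $R\le R_0(n,\Lambda)$, and let $f$ belong to $\D$ there. If $k=m-n-1\ge1$, then, with $C=C(n,\Lambda,R)$,
\[ \|L^kf\|_{B_{R/4}}\le C^m\big((2m)!\,\|f\|_{B_R}+\|L^mf\|_{L^1(B_R)}\big). \]
\end{lem}

\begin{proof}
For small $R$ the form of $-L$ is coercive on $W_0^{1,2}(B_R)$. So for $h\in L^2(B_R)$ there is $u=\mathcal Gh\in W^{1,2}_0\cap W^{2,2}_{\rm loc}$ with $Lu=h$. For a bounded vector field $\Phi$, the solution $v\in W_0^{1,2}$ of $\dv(a\nabla v)=\dv\Phi$ obeys $\|v\|_\infty\le C(n,\Lambda)R\|\Phi\|_\infty$ \cite[Theorem 8.16]{GTr}. Since $\int\Phi\cdot\nabla u=-\int v\,\dv(a\nabla u)$, it follows that
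\[ \|\nabla u\|_{L^1}\le C(n,\Lambda)R\,\|h-b\cdot\nabla u-cu\|_{L^1}. \]
For small $R$ the last two terms can be absorbed. By Sobolev's inequality, $\|\mathcal Gh\|_{L^q}\le C\|h\|_{L^1}$ with $q=1+1/n$. Put $h_i=\mathcal G^iL^mf$. Then \eqref{sup} gives
\[ \|h_{n+1}\|_{B_{R/2}}\le C\sum_{i=1}^{n+1}\|h_i\|_{L^q(B_R)}\le C\|L^mf\|_{L^1(B_R)} . \]

Set $u_j=L^jf$ for $j<k$ and $u_j=L^jf-h_{m-j}$ for $k\le j\le m$. Then $u_m=0$, $Lu_{k-1}=u_k+h_{n+1}$, and $Lu_j=u_{j+1}$ for the other $j<m$. Hence $w=\sum_{j<m}t^{2j+1}u_j/(2j+1)!$ satisfies
\[ w_t(\cdot,0)=f,\qquad (\partial_t^2-L)w=-t^{2k-1}h_{n+1}/(2k-1)! . \]
Apply Lemma \ref{wave}, dilated to $B_{R/2}$, and Cauchy's inequality for the coefficient of $t^{2k}$ in $w_t$. We get $\|u_k\|_{B_{R/4}}\le C^m\big((2k)!\|f\|_{B_R}+\|h_{n+1}\|_{B_{R/2}}\big)$, and $L^kf=u_k+h_{n+1}$.
\end{proof}

\subsection{A scale invariant Carleman estimate}
Let $P$ have type $\Lambda$ in $\B_1$. We use the Carleman estimate of Escauriaza and Vessella, in the form given in \cite[Theorem 2.1]{NRT}, which allows bounded complex lower order terms. There are $C,\alpha_0$, depending only on $n$ and $\Lambda$, and a weight $\omega$ with $|z|/C\le\omega(z)\le C|z|$, such that
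\begin{equation}\label{EV}
\alpha^3\int\omega^{-1-2\alpha}|v|^2\le C\int\omega^{2-2\alpha}|Pv|^2
\end{equation}
for all $\alpha\ge\alpha_0$ and all $v\in W^{2,2}$ compactly supported in $\B_1\setminus\{0\}$. This loses half a power of $|z|$. We can recover it because a constant exponential in $\alpha$ is harmless for us.

\begin{lem}\label{carl}
There are $C,m_0$, depending only on $n$ and $\Lambda$, such that for all integers $m\ge m_0$, for $\tau=m+\frac14$, and for all $v\in W^{2,2}$ compactly supported in $\B_{1/2}\setminus\{0\}$,
\[ \big\||z|^{-\tau}v\big\|_2\le C^m\big\||z|^{2-\tau}Pv\big\|_2 . \]
\end{lem}

\begin{proof}
Let $I=\||z|^{2-\tau}Pv\|_2$. Taking $\alpha=\tau-1$ in \eqref{EV} gives $\||z|^{1/2-\tau}v\|_2\le C^mI$. Apply \eqref{int}, rescaled, on dyadic annuli and sum the squares. This yields
\[ \big\||z|^{j+1/2-\tau}\nabla^jv\big\|_2\le C^mI,\qquad j=0,1,2. \]
Let $P_0$ be the principal part of $P$ frozen at $0$. Since $|(P-P_0)v|\le C(|z||\nabla^2v|+|\nabla v|+|v|)$, we obtain $\||z|^{2-\tau}P_0v\|_2\le C^mI$.

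A linear change of variables costs another factor $C^m$. So it remains to show that $\||z|^{-\tau}v\|_2\le16\||z|^{2-\tau}\Delta v\|_2$ for $v$ compactly supported in $\R^{n+1}\setminus\{0\}$. Write $z=e^t\theta$ with $|\theta|=1$, and $v=e^{\nu t}\tilde v$ with $\nu=\tau-\frac{n+1}2$. The left side is the norm of $\tilde v$ in $L^2(dt\,d\theta)$. Expand $\tilde v$ in spherical harmonics and take the Fourier transform in $t$. In degree $k$, the operator $e^{-\nu t}|z|^2\Delta\, e^{\nu t}$ becomes multiplication by $(i\xi+\nu-k)(i\xi+\nu+k+n-1)$. This has modulus at least $1/16$, because $\operatorname{dist}(\nu,\mathbb Z)=1/4$.
\end{proof}

\section{Chernoff's theorem on Riemannian manifolds}

\subsection{A three-ball inequality for iterates}

\begin{prop}\label{three}
Let $L$ have type $\Lambda$ in $B_r$, where $r\le1$, and let $f\in\D(B_r)$. Let $m\ge m_0$ and $\sigma=m-\frac14$. For $0<\rho\le R\le r$ we have, with $C=C(n,\Lambda)$,
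\begin{equation}\label{3b}
\frac{\|f\|_{B_R}}{R^\sigma}\le C^m\left(\frac{\|f\|_{B_\rho}}{\rho^\sigma}+\frac{\|f\|_{B_r}}{r^\sigma}+\frac{r^{2m}\|L^mf\|_{B_r}}{(2m)!\,r^\sigma}\right).
\end{equation}
\end{prop}

\begin{proof}
By dilation we take $r=1$. We may assume $R<1/16$, as otherwise \eqref{3b} is trivial. Let $\mathcal M$ be the expression in parentheses, $F=\|L^mf\|_{B_1}/(2m)!$ and $\tau=\sigma+\frac12$. From \eqref{PU}, \eqref{U} and \eqref{int} we get, for $s=\rho/2$ and for $s=1/2$,
\begin{equation}\label{shell}
\|U\|_{\B_{s/2}}+s\|\nabla U\|_{\B_{s/2}}\le C^ms^{1/2}\big(\|f\|_{B_{2s}}+s^{2m}F\big)\le C^ms^\tau\mathcal M .
\end{equation}

Choose a cutoff $\chi$ equal to $1$ for $\rho/4\le|z|\le1/8$ and supported in $\rho/8\le|z|\le1/4$, with $|\nabla^j\chi|\le C|z|^{-j}$ for $j\le2$. The function $[P,\chi]U$ is supported in the two transition shells, and there it is bounded by $C(|z|^{-1}|\nabla U|+|z|^{-2}|U|)$. So \eqref{shell} gives $\||z|^{2-\tau}[P,\chi]U\|_2\le C^m\mathcal M$. Also $|z|^{2-\tau}|y|^{2m-2}\le1$ in $\B_1$, so \eqref{PU} gives $\||z|^{2-\tau}\chi PU\|_2\le C^mF$.

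Lemma \ref{carl} now shows that $\||z|^{-\tau}\chi U\|_2\le C^m\mathcal M$. Using \eqref{shell} on $\B_{\rho/4}$, we conclude that $\|U\|_{\B_{2R}}\le C^mR^\tau\mathcal M$. Finally, expansion of $U(x,\cdot)$ in Legendre polynomials gives
\[ |f(x)|^2=|U(x,0)|^2\le\frac{2m^2}{R}\int_{-R}^R|U(x,y)|^2\,dy . \]
Integrating over $B_R$ proves \eqref{3b}.
\end{proof}

\subsection{Propagation along a curve}
Let $\Omega$ and $K$ be as in Theorem \ref{quant}. Choose a compact set $K'\subset\Omega$ and $\ell>0$ such that any two points of $K$ are joined in $K'$ by a curve of length at most $\ell$. Cover $K'$ by finitely many charts. In each of them, Riemannian and Euclidean distances and measures are comparable, and changing the radii in \eqref{3b} by bounded factors only changes $C$. Hence there is $r_*\le1/2$ such that \eqref{3b} holds for Riemannian balls with centre in $K'$ and $r\le r_*$, all of which lie in $\Omega$.

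Let $f\in\D(\Omega)$ with $\|f\|_\Omega\le1$. For those $m$ with $\beta_m<\infty$ put
\[ r_m=r_*m/\beta_m\le r_*. \]
Since $(2m)!\ge(2m/e)^{2m}$, we have
\begin{equation}\label{rm}
r_m^{2m}\|L^mf\|_\Omega\le(2m)! .
\end{equation}
Thus for $x\in K'$, $m\ge m_0$, $\sigma=m-\frac14$ and $\rho\le R\le r_m$,
\begin{equation}\label{3m}
\|f\|_{B(x,R)}\le C^m\big((R/\rho)^\sigma\|f\|_{B(x,\rho)}+(R/r_m)^\sigma\big).
\end{equation}
With this $C$, fix $\kappa\in(0,\frac14]$ so that $2C^m\kappa^{m-1/4}\le e^{-2m}$ for all $m\ge1$. Call $x\in K'$ \emph{$m$-small} if $\|f\|_{B(x,\rho)}\le(\rho/r_m)^{m-1/4}$ for some $0<\rho\le\kappa r_m$. By \eqref{3m},
\begin{equation}\label{small}
x\text{ is $m$-small}\quad\Longrightarrow\quad\|f\|_{B(x,\kappa r_m)}\le e^{-2m}.
\end{equation}
Call a set of positive integers \emph{lacunary} if each element is at least twice the preceding one.

\begin{prop}\label{chain}
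There is $C_*$, independent of $f$ and $N$, with the following property. Suppose that $\|f\|_K\ge e^{-N}$ and that $S$ is a finite lacunary set of integers greater than $N$ with $\sum_{m\in S}m/\beta_m\ge C_*$. Then for some $m\in S$, and for all $x\in K$ and $0<\rho\le\kappa r_m$,
\begin{equation}\label{low}
\|f\|_{B(x,\rho)}>(\rho/r_m)^{m-1/4},\qquad\|f\|_{B(x,2\rho)}\le C^m\|f\|_{B(x,\rho)} .
\end{equation}
Moreover, Theorem \ref{quant}(i) holds with $\rho_0=\kappa r_*$ for every $D\ge m$.
\end{prop}

\begin{proof}
\textit{Step 1: moving the centre.} Fix an integer $d\ge1$ such that $e^{-2q}\le\kappa/(2q)$ for all $q\ge2^d$. Suppose that
\[ k\ge m_0,\qquad m\ge2^dk,\qquad mr_m\ge kr_k, \]
and that $x$ is $m$-small. We claim that every $x'\in K'$ within distance $\kappa r_m/2$ of $x$ is $k$-small. Take $\rho=\frac\kappa2\min(r_m,r_k)$. Then $\rho/r_k\ge\kappa k/(2m)$, and \eqref{small} gives
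\[ \|f\|_{B(x',\rho)}\le e^{-2m}\le\Big(\frac{\kappa k}{2m}\Big)^k\le(\rho/r_k)^{k-1/4}. \]

\textit{Step 2: choosing the indices.} Let $m_1\ge m_0$ be a constant fixed in Step 3. Remove from $S$ all $m$ with $m<m_1$ or $\beta_m>m^2$. This lowers $\sum m/\beta_m$ by at most $m_1+2$. Split what remains into $d$ sets by taking every $d$th element, and let $l_1<l_2<\cdots$ be the set with the largest sum.

Keep $l_j$ if $l_jr_{l_j}\ge l_ir_{l_i}$ for all $i<j$, and call the kept indices $k_1<\dots<k_J$. If $l_i$ is the last kept index with $i\le j$, then $r_{l_j}\le(l_i/l_j)r_{l_i}\le2^{i-j}r_{l_i}$. Therefore
\[ \sum_ir_{k_i}\ge\frac12\sum_jr_{l_j}\ge\frac{r_*(C_*-m_1-2)}{2d}. \]
For $C_*$ large this gives $\frac\kappa2\sum_{i\ge2}r_{k_i}\ge\ell$. By construction, Step 1 applies to each pair $(m,k)=(k_i,k_{i-1})$.

\textit{Step 3: no point of $K$ is $k_J$-small.} Suppose that $x\in K$ is $k_J$-small, and let $x'\in K$. On a curve joining them choose $x_J=x,x_{J-1},\dots,x_1=x'$ with $\operatorname{dist}(x_i,x_{i-1})\le\kappa r_{k_i}/2$. By Step 1, $x'$ is $k_1$-small. Since $r_{k_1}\ge r_*/k_1$, we can cover $K$ by $Ck_1^n$ balls of radius $\kappa r_{k_1}$ centred in $K$. If $m_1$ is large, \eqref{small} gives
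\[ \|f\|_K\le Ck_1^ne^{-2k_1}\le e^{-k_1}<e^{-N}, \]
which is a contradiction.

This proves the first inequality in \eqref{low} with $m=k_J$. The second follows from the first and \eqref{3m} with $R=2\rho$. These give Theorem \ref{quant}(i) for $\rho\le\kappa r_m$. For $\kappa r_m<\rho\le\kappa r_*$ we have $\kappa^m\le\|f\|_{B(x,\rho)}\le\|f\|_{B(x,2\rho)}\le1$, which gives it for these radii too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}(i)]
In each nonempty block of integers $[2^j,2^{j+1})\cap(N,D]$ choose $m_j$ minimising $\beta_m$. The block contributes at most $m_j/\beta_{m_j}$ to \eqref{bang}. The $m_j$ with $j$ even form a lacunary set, as do those with $j$ odd. If $C_0\ge2C_*$, Proposition \ref{chain} applies to one of these sets.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textit{Step 1: a local alternative.} Given $x_0\in X$, choose a chart centred at $x_0$ and a ball $B_R$ as in Lemma \ref{L1}, with closure in the neighbourhood $V$ of \eqref{DC}. Let $\Omega=B_{R/4}$ and $K=\overline{B_{R/8}}$. Multiplying $f$ by a constant, assume $\|f\|_{B_R}\le1$. We claim that either $f=0$ on $K$, or the inequalities of Theorem \ref{quant}(i) hold on $K$ for some $D$.

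Put $\alpha_m=\|L^mf\|_{L^1(B_R)}^{1/2m}$, and let $m_j$ minimise $\alpha_m$ on $[2^j,2^{j+1})$. Then
\[ \infty=\sum_m\sup_{k\ge m}\frac1{\alpha_k}\le\sum_m\ \sum_{j:\,2^{j+1}>m}\frac1{\alpha_{m_j}}\le2\sum_j\frac{m_j}{\alpha_{m_j}} . \]
If one $\alpha_m$ is zero, so are all later ones. So in every case $\sum_jm_j/(m_j+\alpha_{m_j})=\infty$. This remains true if we keep only the $j$ with $m_j+\alpha_{m_j}\le m_j^2$. For such $m=m_j$ and $k=k_j=m_j-n-1\ge1$, Lemma \ref{L1} gives
\[ \beta_k\le C(m+\alpha_m)^{1+(n+1)/k}\le C'(m+\alpha_m). \]
Thus $\sum_jk_j/\beta_{k_j}=\infty$. Restricting to large $j$ in a suitable residue class modulo $3$, we obtain a lacunary set on which the series still diverges. If $\|f\|_K>0$, Proposition \ref{chain} applies to a finite part of this set. The claim follows.

\textit{Step 2: zeros of infinite order.} By Step 1, if $K$ contains a zero of infinite order, then $f=0$ on $K$. Since $K$ is a neighbourhood of the arbitrary point $x_0$, the set of zeros of infinite order is both open and closed. So it is empty unless $f=0$.

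\textit{Step 3: the zero set.} Let $f\ne0$ and $Z=f^{-1}(0)$. We use a blow-up argument, as is usual for nodal sets of solutions. By Steps 1 and 2, every point has a compact neighbourhood $K$ in a chart such that, for Euclidean balls with $x\in K$ and $\rho$ small,
\[ \|f\|_{B(x,\rho)}\ge\rho^D,\qquad\|f\|_{B(x,2\rho)}\le2^{A}\|f\|_{B(x,\rho)}, \]
with constants $D$ and $A$ depending on $f$.

Take $x_i\in K$ with $x_i\to x_\infty$, and $\rho_i\to0$. Let $f_i$ be the multiple of $f(x_i+\rho_i\,\cdot)$ with $\|f_i\|_{B_1}=1$, and let $L_i$ be the dilate of $\rho_i^2L$. For each $R\ge1$ and large $i$ we have
\[ \|f_i\|_{B_R}\le(2R)^A,\qquad\|L_i^mf_i\|_{B_R}=O(\rho_i^{2m-D})\quad(m\ge D). \]
By \eqref{U} and Cauchy's inequality, each sequence $(L_i^jf_i)_i$ is bounded in $L^2_{\rm loc}(\R^n)$. By \eqref{sup} and \eqref{int}, it is bounded in $W^{2,q}_{\rm loc}$ for all $q<\infty$. Along a subsequence, all of them converge locally uniformly and weakly in $W^{2,2}_{\rm loc}$. The limit $p$ of $f_i$ satisfies
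\[ \|p\|_{B_1}=1,\qquad\|p\|_{B_R}\le(2R)^A,\qquad\big(\dv(a(x_\infty)\nabla)\big)^Dp=0. \]
Its Fourier transform is supported at $0$, so $p$ is a nonzero polynomial of degree at most $A$.

By \cite{W}, for $0<\varepsilon<1$ the zeros of $p$ in $\overline{B_1}$ are covered by $C_2\varepsilon^{1-n}$ open balls of radius $\varepsilon/2$, where $C_2=C_2(n,A)$. The same balls cover the zeros of $f_i$ in $\overline{B_1}$ for large $i$ in the subsequence. As the sequences $x_i$ and $\rho_i$ were arbitrary, there is $\rho_\varepsilon>0$ with the following property. For $x\in K$ and $\rho\le\rho_\varepsilon$, the set $Z\cap K\cap B(x,\rho)$ is covered by $C_2\varepsilon^{1-n}$ balls of radius $\varepsilon\rho$ centred in $K$. Iterating, we cover $Z\cap K$ by $O\big((C_2\varepsilon^{1-n})^k\big)$ balls of radius $\varepsilon^k\rho_\varepsilon$. Hence
\[ \dim(Z\cap K)\le n-1+\frac{\log C_2}{\log(1/\varepsilon)}. \]
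Letting $\varepsilon\to0$ completes the proof. \qed

\section{The Remez inequality}

We need two known results. In the first, $Q$ is the unit cube centred at $0$ in $\R^n$.

\begin{enumerate}
\item[(a)] (Logunov and Malinnikova \cite[Theorem 5.1]{LM}.) Let $\mathcal A$ be a real, symmetric, uniformly elliptic Lipschitz matrix on $\B_{2n}$, and let $\dv(\mathcal A\nabla H)=0$. If $E\subset Q\times\{0\}$ has $n$-dimensional measure at least $1/16$, then
\[ \sup_{\B_n}|\nabla H|\le C\big(\sup_E|\nabla H|\big)^\gamma\big(\sup_{\B_{2n}}|\nabla H|\big)^{1-\gamma}. \]
Here $C$ and $\gamma\in(0,1)$ depend only on $n$ and on the ellipticity and Lipschitz constants. Complex $H$ are handled by taking real and imaginary parts.
\item[(b)] (John and Str\"omberg \cite{St}, with the John--Nirenberg inequality.) Let $u$ be real and measurable on a cube $Q_0$. Suppose that for every subcube $Q'$ there is $c_{Q'}$ such that $|u-c_{Q'}|\le M$ on three quarters of $Q'$. Then $|\{|u-c_{Q_0}|\ge t\}|\le Ce^{-t/(CM)}|Q_0|$ for all $t$, with $C=C(n)$.
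\end{enumerate}
The idea of applying (a) to an odd extension is taken from Burq and Moyano \cite{BM}.

\begin{proof}[Proof of Theorem \ref{quant}(ii)]
Cover $K$ by finitely many closed coordinate cubes in $\Omega$, and let $K_1$ be their union. Apply the proof of part (i) to $K_1$, enlarging $C_0$ accordingly. This gives $m\le D$ and $r=r_m$ such that \eqref{rm} holds and \eqref{low} holds on $K_1$.

Let $Q$ be a subcube of one of these cubes, with side $\delta\le\kappa'r$. The constant $\kappa'$ is chosen below, and the constants $C$ do not depend on it. Let $f_Q=(|Q|^{-1}\int_Q|f|^2)^{1/2}$. We claim that
\begin{equation}\label{bmo}
\big|\log|f|-\log f_Q\big|\le Mm\quad\text{on three quarters of }Q,
\end{equation}
with $M$ independent of $f$, $m$ and $Q$.

Translate and dilate $Q$ to the unit cube centred at $0$, and normalise $f$ so that $f_Q=1$. In the new variables, \eqref{low} and \eqref{rm} give
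\[ \|f\|_{B_{8n}}\le C^m,\qquad\frac{\|L^mf\|_{B_{8n}}}{(2m)!}\le C^m\frac{(\delta/r)^{2m}}{(\delta/r)^{m-1/4}}\le(C\kappa')^m . \]
The function $\widetilde U(x,y)=\int_0^yU(x,t)\,dt$ is odd in $y$, and $P\widetilde U=\pm y^{2m-1}L^mf/(2m-1)!$. Using \eqref{U}, we get $\|\widetilde U\|_{\B_{4n}}\le C^m$ and $\|P\widetilde U\|_{\B_{4n}}\le(C\kappa')^m$.

Since $L=\Delta_g$, we have $\sqrt{\det g}\,P=\dv(\mathcal A\nabla)$ with $\mathcal A=\sqrt{\det g}\,\operatorname{diag}(g^{-1},1)$. Let $v\in W_0^{1,2}(\B_{4n})$ solve $Pv=P\widetilde U$. By uniqueness, $v$ is odd in $y$. By \eqref{int} and the trace theorem, $\psi=v_y(\cdot,0)$ satisfies
\[ \|\psi\|_Q\le\eta:=(C\kappa')^m, \]
and $\eta\le1/2$ if $\kappa'$ is small. The function $H=\widetilde U-v$ is odd in $y$ and solves $\dv(\mathcal A\nabla H)=0$. Hence
\[ |\nabla H(x,0)|=|f(x)-\psi(x)|,\qquad\sup_{\B_n}|\nabla H|\ge\tfrac12,\qquad\sup_{\B_{2n}}|\nabla H|\le C^m . \]

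Suppose that $|f|\le\eta$ on a subset of $Q$ of measure at least $1/8$. By Chebyshev's inequality, $|\psi|\le4\eta$ outside a set of measure $1/16$. So $|\nabla H|\le5\eta$ on a set of measure at least $1/16$, and (a) gives $\frac12\le C^m\eta^\gamma$. We fix $\kappa'$ so small that this fails for all $m\ge1$. Then $|f|>\eta$ on seven eighths of $Q$. Also $|f|\le3$ outside a set of measure $1/9$, so \eqref{bmo} follows.

By \eqref{bmo} and the Lebesgue density theorem, $\log|f|$ is finite almost everywhere on $K_1$. Divide the covering cubes into cubes $Q_0$ with side between $\kappa'r/2$ and $\kappa'r$. By \eqref{low}, $f_{Q_0}\ge C^{-m}$, where $C$ may now depend on $\kappa'$. So (b) gives
\[ |\{x\in Q_0:|f(x)|\le\varepsilon\}|\le C\varepsilon^{1/(Cm)}|Q_0|. \]
Sum over $Q_0$ and use $m\le D$.
\end{proof}

\section{Necessity of the growth condition}

Theorem \ref{main} gives one half of Corollary \ref{iff}. The other half follows from the next proposition, applied to a small ball. The proof combines finite propagation speed with the classical construction of \cite[Theorem 1.3.5]{H}.

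\begin{prop}
Let $M_m>0$ and $\mu_m=\inf_{k\ge m}M_k^{1/2k}$, and suppose that $\sum_{m\ge1}1/\mu_m<\infty$. Then every nonempty open subset of $X$ contains the support of a nonzero $f\in\D(X)$ with $\|L^mf\|_{L^p(X)}\le M_m$ for all $m\ge0$ and all $1\le p\le\infty$.
\end{prop}

\begin{proof}
Take a relatively compact coordinate ball $B_R$ of volume at most $1$ in the given set, and a nonzero $h\in C_c^\infty(B_{R/4})$. Let $u$ solve $u_{tt}=Lu$ in $B_R$ with Dirichlet boundary conditions, $u(0)=h$ and $u_t(0)=0$. The generator of this equation on $W_0^{1,2}\times L^2$ is a bounded perturbation of a skew-adjoint operator. So $u$ exists and belongs to $C(\R;W^{2,2})\cap C^1(\R;W^{1,2})\cap C^2(\R;L^2)$. The energy inequality \eqref{energy}, applied in small cones, shows that $u(t)$ is supported in $B_{R/2}$ for $|t|\le T_0$, with some $T_0>0$.

Let $J$ be large, so that $\mu_J\ge1$. Let the sequence $(a_i)$ consist of $2(J+n)$ copies of $J^{-2}$ and two copies of $1/\mu_j$ for each $j>J$. Then $T=\sum a_i\to0$ as $J\to\infty$. Let $\varphi$ be the convolution of the uniform probability densities on all the intervals $[-a_i,a_i]$. It is smooth and supported in $[-T,T]$, and $\|\varphi^{(k)}\|_1$ is at most the product of any $k$ of the numbers $1/a_i$. For $m\ge J$ and $0\le j\le n$ this gives
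\[ \|\varphi^{(2m+2j)}\|_1\le J^{4(J+n)}\prod_{J<i\le m}\mu_i^2\le J^{4(J+n)}M_m . \]

Put $f=\int\varphi(t)u(t)\,dt$. As $J\to\infty$ we have $f\to h$ in $L^2$. Fix $J$ with $T\le T_0$ and $f\ne0$. Then $L^mf=\int\varphi^{(2m)}(t)u(t)\,dt$ lies in $W^{2,2}$ and is supported in $\overline{B_{R/2}}$. By \eqref{sup}, $\|L^mf\|_\infty\le CM_m$ for $m\ge J$, and hence for all $m$ after enlarging $C$. The function $f/C$ has the required properties.
\end{proof}

\section{Stratified groups of step two}

Let $X_j$ and $T_i$ be bases of the two layers of the Lie algebra of $G$, and let $\mathcal L=-\sum X_j^2$. We recall three facts from \cite{F}. The operator $\mathcal L$ is essentially selfadjoint on $C_c^\infty(G)$; we denote its spectral measure by $E$. We have $\|T_iu\|_2\le C\|\mathcal Lu\|_2$. Finally, for each differential operator $\mathcal P$ with smooth coefficients there is $k$ such that $|\mathcal Pu(e)|\le C\|(1+\mathcal L)^ku\|_2$.

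\begin{proof}[Proof of Theorem \ref{sub}]
By translation, let the zero be the identity $e$. Fix $\mathcal P$ and $k$ as above. There is $h\in L^2(G)$ with $\mathcal Pu(e)=\langle(1+\mathcal L)^ku,h\rangle$ for all $u$ in the domain of every power of $\mathcal L$. Define
\[ \mu(\cdot)=\langle E(\cdot)(1+\mathcal L)^kf,h\rangle,\qquad v(t)=\int_{[0,\infty)}\cos(t\sqrt\lambda)\,d\mu(\lambda). \]
The function $v$ is smooth and even, and $v^{(2m)}(0)=(-1)^m\mathcal P\mathcal L^mf(e)=0$. With $\alpha_m=\|\mathcal L^mf\|_2^{1/2m}$, the spectral theorem gives
\[ \|v^{(2m)}\|_\infty^{1/2m}\le C(1+\alpha_{m+k})^{1+k/m}. \]
The right side is at most $C'(1+\alpha_{m+k})$ whenever $\alpha_{m+k}\le m^2$. The other indices contribute a finite amount to the divergent series $\sum_m1/(1+\alpha_{m+k})$. Hence $\sum_m\|v^{(2m)}\|_\infty^{-1/2m}=\infty$, and Theorem \ref{main} on the line gives $v=0$. Therefore $\mu=0$. It follows that $f_\lambda=E([0,\lambda])f$ satisfies $\mathcal Pf_\lambda(e)=\mu([0,\lambda])=0$. As $\mathcal P$ was arbitrary, $e$ is a zero of infinite order of $f_\lambda$.

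The $T_i$ are central, so they commute with $E$ and act boundedly on the range of $E([0,\lambda])$. The same is then true of $\Delta=\sum X_j^2+\sum T_i^2$, which is the Laplace--Beltrami operator of a left invariant metric on $G$. Thus $\|\Delta^mf_\lambda\|_2\le C_\lambda^m\|f\|_2$, and Theorem \ref{main} gives $f_\lambda=0$. Letting $\lambda\to\infty$, we obtain $f=0$.
\end{proof}

\end{document}
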